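\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sC}{\sigma_{\cC}}

\begin{document}
\title{Syntactic complexity of classes closed under inverse morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the syntactic complexity of a class of regular languages can grow with the state complexity $n$.
Tight bounds for ideals and for prefix-, suffix-, and bifix-free languages were found one class at a time, and all are asymptotic to $c\,n^{n-d}$ with an integer $d$.
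We prove a general law behind them.
For every class closed under inverse non-erasing morphisms, the syntactic complexity is either $\Theta(n^{n-d})$ for an integer $d$, or $n^{n-\omega(1)}$.
If the class is defined by forbidden word patterns of bounded degree, then it is either asymptotic to $c\,n^{n-d}$ or exponentially smaller than $n^n$.
In the first case, every largest transition semigroup induces the full transformation monoid on all but a bounded number of states.
As an application, the syntactic complexity of all regular codes is $2n^{n-2}-n^{n-3}$ for large $n$, with a unique largest semigroup.
Finally, we show that computing exact values for general classes includes every hypergraph Tur\'an problem.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{syntactic complexity} of a regular language is the order of its syntactic semigroup, that is, the number of transformations that non-empty words induce on the states of its minimal automaton.
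For a class $\cC$, let $\sC(n)$ be the largest syntactic complexity of a language in $\cC$ with exactly $n$ left quotients, over any alphabet ($0$ if there is no such language).
This function bounds the cost of listing the semigroup, and it is one of the measures in Brzozowski's theory of most complex languages~\cite{Brz18}.

The following tight bounds hold for all but a few small $n$.
\begin{center}
\begin{tabular}{lll}
right ideals & $n^{n-1}$ & \cite{BSY18}\\
left ideals & $n^{n-1}+n-1$ & \cite{BSY18}\\
two-sided ideals & $n^{n-2}+(n-2)2^{n-2}+1$ & \cite{BSY18}\\
prefix-free languages & $n^{n-2}$ & \cite{BLY12}\\
suffix-free languages & $(n-1)^{n-2}+n-2$ & \cite{BLY12,BrSz18}\\
bifix-free languages & $(n-1)^{n-3}+(n-2)^{n-3}+(n-3)2^{n-3}$ & \cite{BLY12,SzWi19}
\end{tabular}
\end{center}
Every entry is asymptotic to $c\,n^{n-d}$ with an integer $d$, and every witness induces all transformations on all but at most three of its states.
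Other classes are exponentially smaller; for example, the bound for $\mathcal{R}$-trivial languages is $n!$~\cite{BrLi14}.

The harder upper bounds in the table were proved by mapping an arbitrary transition semigroup injectively into the conjectured largest one.
This requires knowing the answer in advance, and it requires a new construction for each class.
Szyku{\l}a and Wittnebel~\cite{SzWi19} needed 23 cases for bifix-free languages, and they point out how quickly the work increases with the definition of the class.
As far as we know, no earlier theorem covers these classes together or says which growth rates are possible.

We prove the following results.
\begin{enumerate}
\item If $\cC$ is closed under inverse non-erasing morphisms, then either $\sC(n)=\Theta(n^{n-d})$ for an integer $d\ge0$, or $\sC(n)=n^{n-\omega(1)}$ (Theorem~\ref{thm:main}). Nothing else is assumed about $\cC$.
\item If $\cC$ is defined by forbidden word patterns of bounded degree, then either $\sC(n)\sim c\,n^{n-d}$ with $c>0$, or $\sC(n)$ is exponentially smaller than $n^n$ (Theorems~\ref{thm:gap} and~\ref{thm:limit}). This covers the whole table, the usual classes of convex languages, and codes. In the first case, $d$ is computable whenever membership in $\cC$ is decidable, and every largest semigroup induces all transformations on $n-O(1)$ states (Theorem~\ref{thm:structure}).
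\item The class of all regular codes has syntactic complexity $2n^{n-2}-n^{n-3}$ for large $n$, and its largest semigroup is unique (Theorem~\ref{thm:codes}).
\item Every hypergraph Tur\'an number can be read off from the syntactic complexity of some class (Theorem~\ref{thm:turan}). Hence a general evaluation of $c$ would determine all Tur\'an densities of finite families.
\end{enumerate}
In short, the form of the known bounds is forced, while the constant can be as hard to find as a Tur\'an density.

The statements are analogous to the jumps in the speeds of hereditary graph properties~\cite{BBW00} and to the description of subgroups of small index in symmetric groups~\cite[Section~5.2]{DiMo96}.
We borrow Wielandt's $k$-closure~\cite{Wie69}, the parameter words of Graham and Rothschild~\cite{GrRo71}, and the choice of a maximal dense restriction from the spread approximation method~\cite{KuZa24}.
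The existence of the limit follows the averaging idea of~\cite{KNS64}, together with a local analysis of random mappings of the kind used in~\cite{Lyn85}.

\section{Preliminaries}

All deterministic finite automata (DFAs) are complete.
A DFA $\cD$ has a set $Q$ of $n$ states, an initial state $q_0$, and a set $F$ of final states.
The monoid of all transformations of $Q$ is $\cT(Q)$; we write $qt$ for the image of $q$ under $t$ and compose from left to right.
The \emph{transition semigroup} of $\cD$ consists of the transformations induced by non-empty words, and we often identify a letter with its transformation.
Two states are \emph{equivalent} if they accept the same language, and a state is \emph{empty} if it accepts no word.

We say that $\cD$ is \emph{in} a class $\cC$ if its language is.
It is \emph{extremal} if, moreover, it is minimal and its transition semigroup has $\sC(n)$ elements.

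A partial map $\alpha$ on $Q$ is viewed as a digraph with edges $q\to q\alpha$, whose vertices are the states of its domain and image.
Let $S\subseteq\cT(Q)$.
We say that $\alpha$ is \emph{realized} in $S$ if it is a restriction of an element of $S$.
It is \emph{$k$-realized} if all its restrictions to at most $k$ states are realized.
If $S$ is a semigroup and $Q'\subseteq Q$, then the $k$-realized transformations of $Q'$ are closed under composition.
For $Q'=Q$ they form the \emph{$k$-closure} $S^{(k)}\supseteq S$, and $(S^{(k)})^{(k)}=S^{(k)}$.
If $S$ is the transition semigroup of $\cD$, then $\cD^{(k)}$ is $\cD$ with the alphabet replaced by $S^{(k)}$.
It is minimal whenever $\cD$ is.

\subsection{Classes of languages}

A class $\cC$ is \emph{inverse-closed} if $h^{-1}(L)\in\cC$ whenever $L\subseteq\Sigma^*$ is in $\cC$ and $h\colon\Gamma^*\to\Sigma^*$ is a morphism with $h(\Gamma)\subseteq\Sigma^+$.
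It is \emph{large} if there is a $D$ such that $\sC(n)\ge n^{n-D}$ for infinitely many $n$.

A \emph{pattern} is a pair $(U,V)$ of finite sets of words over an alphabet of variables.
Its \emph{degree} is the largest number of occurrences of one variable in all these words together.
A language $L$ \emph{contains} the pattern if some substitution of non-empty words for the variables sends all words of $U$ into $L$ and all words of $V$ outside $L$.
The regular languages that contain no pattern from a given, possibly infinite, family form an inverse-closed class.
If all these patterns have degree at most $k$, where $k\ge2$, we call it a \emph{pattern class of degree $k$}.

For example, bifix-free languages are defined by $(\{x,xy\},\emptyset)$, $(\{x,yx\},\emptyset)$, and $(\{\varepsilon,y\},\emptyset)$.
Prefix-, suffix-, bifix-, factor-, and subword-free languages, the corresponding closed languages, and ideals (with the empty language added) form pattern classes of degree~$2$.
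The corresponding convex languages form pattern classes of degree~$3$.
Codes form a pattern class of degree~$2$: we forbid $\varepsilon$, and for any two different factorizations of a word $x_1\cdots x_j$ we forbid that all the factors are in $L$.

\begin{lemma}\label{lem:closure}
Let $\cD$ be a DFA in an inverse-closed class $\cC$, with transition semigroup $S$.
Let $\cD'$ be a DFA with states $Q'\subseteq Q$, initial state $q_0$, and final states $F\cap Q'$.
\begin{enumerate}
\item If every letter of $\cD'$ is realized in $S$, then $\cD'$ is in $\cC$.
\item If $\cC$ is a pattern class of degree $k$, it suffices that every letter is $k$-realized in $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(1), map each letter of $\cD'$ to a non-empty word of $\cD$ that realizes it.

For~(2), suppose that the language of $\cD'$ contains a forbidden pattern.
In the runs on the words of the pattern, the word substituted for a variable is read from at most $k$ states.
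Replace it by a non-empty word of $\cD$ with the same action on those states.
The runs end in the same states as before, so the language of $\cD$ contains the pattern.
\end{proof}

\subsection{Cubes}

A \emph{template} on $Q$ is a map $\theta$ that assigns to each state either a state, called a \emph{constant}, or a formal \emph{parameter}.
Its \emph{defect} is $|Q|$ minus the number of distinct parameters that it uses.
A state is \emph{free} if its value is a parameter that no other state has.
If the defect is at most $d$, then:
\begin{itemize}
\item at most $d$ states have a constant value, and at most $2d$ states are not free;
\item every value is taken at most $d+1$ times;
\item any $j$ states carry at least $j-d$ distinct parameters.
\end{itemize}

Let $\emptyset\ne M\subseteq Q$.
An \emph{instance of $\theta$ over $M$} is a transformation obtained by substituting states of $M$ for the parameters.
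The set of these instances is the \emph{cube} $[\theta,M]$.
Its \emph{width} is $|M|$, and its defect is that of $\theta$.
For example, the largest semigroup for bifix-free languages contains a cube of defect $3$, in which the initial, final, and empty states go to the empty state and all other states are free.

\subsection{Witness streams}

The lower bounds will come from the following sequences of DFAs.

\begin{definition}
A \emph{scheme of defect $d$} consists of:
\begin{enumerate}
\item a set $W$ of at most $2d+5$ states, with distinguished states $q_0$ and $p_1\ne p_2$;
\item a template $\theta$ on $W$ of defect at most $d$, in which $p_1$ and $p_2$ are free;
\item two maps $u,v\colon W\cup\{*\}\to W$ and a set $F\subseteq W\cup\{*\}$, such that $q_0u=p_1$ and exactly one of $p_1v$, $p_2v$ is in $F$.
\end{enumerate}
For $m\ge2$, let $N$ be a set of $m$ new states, and extend $\theta$ so that they are free.
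The DFA $\cE_m$ has the states $W\cup N$ and the initial state $q_0$.
Its letters are $u$, $v$, and all instances of $\theta$ over $N\cup\{p_1,p_2\}$.
With respect to $u$, $v$, and $F$, each state of $N$ behaves as $*$.
\end{definition}

Let $N'$ be the set of new states of $\cE_{m'}$.
A state of $\cE_{m'}$ is a \emph{copy} of a state of $\cE_m$ if the two are the same element of $W$, or if they lie in $N'$ and $N$, respectively.

\begin{lemma}\label{lem:renaming}
Suppose that a non-empty word of $\cE_m$ maps $a_i$ to $b_i$ for $1\le i\le j$, and let $m'\ge j$.
Let $a_i'$, $b_i'$ be copies of $a_i$, $b_i$ such that $a_i'=a_l'$ implies $a_i=a_l$, and $b_i=b_l$ implies $b_i'=b_l'$.
Then some non-empty word of $\cE_{m'}$ maps every $a_i'$ to $b_i'$.
\end{lemma}
\begin{proof}
At each inner position of the word, choose distinct copies of the at most $j$ occupied states.
This reduces the claim to a single letter.
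The letters $u$ and $v$ can be kept.
For an instance of $\theta$, substitute $b_i'$ for $a_i'\theta$ whenever the latter is a parameter.
This is consistent: if $a_i'$ and $a_l'$ have the same parameter, then so do $a_i$ and $a_l$, hence $b_i=b_l$ and $b_i'=b_l'$.
\end{proof}

\begin{proposition}\label{pro:size}
For a scheme of defect $d$ there is $w\le2d+5$ such that, for all $m\ge2$, the language of $\cE_m$ has exactly $m+w$ quotients and syntactic complexity at least $m^{m+w-d}$.
\end{proposition}
\begin{proof}
Every $q\in N$ is reached by $u$ followed by an instance.
For any other state $r$, there are two instances that agree on $r$ and send $q$ to $p_1$ and $p_2$, respectively.
As $v$ distinguishes $p_1$ from $p_2$, the states $q$ and $r$ are not equivalent.

By Lemma~\ref{lem:renaming} with $j\le2$, reachability and equivalence of the states of $W$ do not depend on $m$.
Let $w$ be the number of equivalence classes of reachable states in $W$.
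Representatives of these classes, together with $N$, carry at least $m+w-d$ parameters.
Different substitutions from $N$ for these parameters induce different transformations of the minimal DFA.
\end{proof}

\begin{proposition}\label{pro:blowup}
If $\cC$ is a pattern class of degree $k$ and $\cE_{k^2}$ is in $\cC$, then every $\cE_m$ is in $\cC$.
\end{proposition}
\begin{proof}
Suppose that the language of $\cE_m$ contains a forbidden pattern.
In the runs on its words, each occurrence of a variable has a start state and an end state.
Form a graph on the pairs $(x,q)$ such that $q\in N$ and some occurrence of $x$ ends in $q$.
Join $(x,q)$ and $(x',q')$ if $q\ne q'$ and there are such occurrences of $x$ and $x'$ that are directly followed by occurrences of a common variable.
The degrees are at most $k(k-1)$, so the graph can be properly colored with the $k^2$ new states of $\cE_{k^2}$.

Whenever an occurrence of $x$ ends in $q\in N$, replace this state of the run by the color of $(x,q)$.
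The start and end states of each variable now satisfy the conditions of Lemma~\ref{lem:renaming}.
Hence the language of $\cE_{k^2}$ contains the same pattern.
\end{proof}

\begin{proposition}\label{pro:extract}
Let $\cD$ be a minimal DFA whose transition semigroup $S$ contains a cube $[\theta,M]$ of defect at most $d$ and width at least $2(d+2)(m+3)$, where $m\ge2$.
Then there is a scheme of defect $d$ such that $\cE_2,\ldots,\cE_m$ satisfy the conditions on $\cD'$ in Lemma~\ref{lem:closure}(1).
\end{proposition}
\begin{proof}
Choose distinct free states $p_1,p_2\in M$.
Let $g$ be the instance that substitutes $p_1$ for the parameter of $p_1$, and $p_2$ for all other parameters.
By minimality, there are a word $u_0$ with $q_0u_0=p_1$ and a word $v_0$ that distinguishes $p_1$ from $p_2$.
Put $u=u_0g$ and $v=gv_0$; both are in $S$.
Let $W$ consist of $q_0,p_1,p_2$, the constants of $\theta$, and $Qv$.
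Then $|W|\le2d+5$, and $Qu\subseteq Qg\subseteq W$ with $|Qg|\le d+2$.

At least $2(d+2)m$ states of $M\setminus W$ are free, and $v$ maps all of them to $p_2v$.
So $m$ of them have the same image under $u$ and are either all final or all non-final.
They serve as the new states, and $\theta$, $u$, $v$, $F$ restrict to the required scheme.
\end{proof}

\section{Bounds on the syntactic complexity of inverse-closed classes}

We first show that the $k$-closure of a large semigroup contains a wide cube, and then that the least defect of such a cube bounds the size of the semigroup.

For $S\subseteq\cT(Q)$ and a partial map $\alpha$, let $S_\alpha$ be the set of elements of $S$ that extend $\alpha$.
The \emph{density} $\mu(\alpha)$ is the proportion of the extensions of $\alpha$ to $Q$ that belong to $S$.

\begin{lemma}\label{lem:cube}
For every $k$ there is a constant $C$ with the following property.
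Let $S$ be a subsemigroup of $\cT(Q)$, and let $1\le s\le n/C$.
Suppose that some partial map $\alpha_0$, defined on at most $s$ states, has density at least $2^{-s}$.
Then $S^{(k)}$ contains a cube of defect at most $2s$ and width at least $n-Cs$.
\end{lemma}
\begin{proof}
Put $\eta=2^{-k-1}$, and take $C$ sufficiently large in terms of $k$.

\textbf{Step 1}: every tuple has many images.
Among the partial maps that extend $\alpha_0$, choose $\alpha$, with domain $X$, so that $2^{-|X|}\mu(\alpha)$ is largest.
Then $\mu(\alpha)\ge2^{-s}$, and $|X|\le2s$ because $\mu(\alpha)\le1$.

For $1\le j\le k$, a \emph{source} is a $j$-tuple of distinct states of $Q\setminus X$.
A source $P$ \emph{leads to} $V\in Q^j$ if $Pt=V$ for some $t\in S_\alpha$.
By the choice of $\alpha$, at most $(2/n)^j|S_\alpha|$ elements of $S_\alpha$ map $P$ to a given $V$.
So every source leads to at least $(n/2)^j\ge2\eta n^j$ tuples.

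\textbf{Step 2}: almost every tuple has many preimages.
Call $V\in Q^j$, possibly with repeated entries, \emph{poor} if at least $\eta n^j$ sources do not lead to $V$.
Put $\rho=\eta e^{-4k}/(2\,k!)$ and $r=\lceil2s/\rho\rceil$.
Suppose that there are poor tuples $V_1,\ldots,V_r$ with pairwise disjoint sets of entries $E_1,\ldots,E_r$.
Let $t$ be a uniformly random extension of $\alpha$.
In round $i=1,\ldots,r$, reveal the states of $Q\setminus X$ that $t$ maps into $E_i$, together with their images.

Assume that at most $\eta n/(2k)$ states are revealed before round $i$, and let $j$ be the length of $V_i$.
Then at least $\eta n^j/2$ sources consist of unrevealed states and do not lead to $V_i$.
The images of the unrevealed states are independent and uniform on a set of at least $n-kr\ge n/2$ states.
For each such source $P$, consider the event that $Pt=V_i$ and no other unrevealed state is mapped into $E_i$.
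It has probability at least $n^{-j}(1-2k/n)^n\ge n^{-j}e^{-4k}$, and at most $k!$ of these events hold at once.
Hence, with conditional probability at least $\rho$, round $i$ shows that $t\notin S$.

The total number $Z$ of revealed states is binomial with mean at most $kr$, so the expectation of $2^Z$ is at most $e^{kr}$.
By Markov's inequality, and since $n\ge Cs$,
\[
\mu(\alpha)\le(1-\rho)^r+2^{-\eta n/(2k)}e^{kr}<2^{-s-1}+2^{-s-1},
\]
which is a contradiction.
Thus a maximal family of disjoint poor tuples covers fewer than $kr\le Cs$ states.
Let $M$ be the set of the remaining states.
No tuple with entries in $M$ is poor.

At most $(k^2+2k|X|)n^{j-1}\le\eta n^j$ tuples have a repeated entry or an entry in $X\cup X\alpha$.
Together with Step~1, this gives two properties of every source $P$ of length $j$:
\begin{enumerate}
\item[(a)] $P$ leads to a tuple of distinct states outside $X\cup X\alpha$.
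\item[(b)] For every $V\in M^j$, $P$ leads to a source that leads to $V$.
\end{enumerate}

\textbf{Step 3}: the cube.
If the iterates of $q$ under $\alpha$ stay in $X$ forever, let $q\theta$ be the constant $q\alpha^{|X|+2}$.
Otherwise, let $i\ge0$ be least with $q\alpha^i\notin X$, so that $i\le|X|$, and let $q\theta$ be a parameter indexed by the pair $(i,q\alpha^i)$.
The states outside $X$ have distinct parameters, so the defect of $\theta$ is at most $|X|$.

Let $g\in[\theta,M]$, and put a token on each state of a set $K$ with $|K|\le k$.
We move the tokens by $|X|+2$ elements of $S_\alpha$; inside $X$ they follow $\alpha$.
In each of the first $|X|$ moves, we apply~(a) to the source formed by the occupied states outside $X$, if there are any.
Then a token that has left $X$ does not return, and it shares a state with another token exactly when both left at the same time and through the same state.
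After these moves, the occupied states outside $X$ correspond bijectively to the parameters in $K\theta$.
By~(b), two more moves send them to the states that $g$ substitutes for these parameters.
The product of all the moves is in $S$ and agrees with $g$ on $K$.
Hence $g\in S^{(k)}$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $S=S^{(k)}$ be a subsemigroup of $\cT(Q)$ that contains a cube over $M$, and let $d$ be the least defect of such a cube.
Then $|S|\le(3k^2d)^d\,n^{n-d}$, where $0^0=1$.
Moreover, there is a set $X\subseteq Q$, of size bounded in terms of $k$ and $d$, such that
\begin{equation}\label{eq:junta}
|Xt\setminus X|\le|X|-d\qquad\text{for all }t\in S.
\end{equation}
\end{lemma}
\begin{proof}
Assume $d\ge1$, since otherwise $X=\emptyset$ works.
Fix $[\theta,M]\subseteq S$ of defect $d$.
For $t\in S$, the template $t\theta\colon q\mapsto(qt)\theta$ satisfies $[t\theta,M]=t\,[\theta,M]\subseteq S$.

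We build a rooted tree whose nodes at depth $i\le d$ are templates of defect $i$.
At the root, each state $p$ has its own parameter $\omega_p$.
Let $\varphi$ be a node at depth less than $d$.
Then $[\varphi,M]\not\subseteq S$, so we can fix a set $K$ of at most $k$ states on which some element of $[\varphi,M]$ is not realized in $S$.
The children of $\varphi$ arise by choosing $\omega_p\in K\varphi$ and replacing it everywhere in one of two ways:
\begin{itemize}
\item by another parameter $\omega_q\in K\varphi$, and then the edge carries the condition $pt\theta=qt\theta$;
\item by a constant $z$ of $\theta$, and then the edge carries the condition $pt\theta=z$.
\end{itemize}

We claim that every $t\in S$ satisfies all conditions on some path of length $d$ from the root.
Suppose that $t$ satisfies the conditions down to a node $\varphi$ at depth less than $d$.
Then $t\theta$ arises from $\varphi$ by replacing each $\omega_p$ with $pt\theta$.
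If the values $pt\theta$ for $\omega_p\in K\varphi$ were distinct parameters, then every element of $[\varphi,M]$ would agree on $K$ with an element of $[t\theta,M]\subseteq S$.
This contradicts the choice of $K$.
So the condition on some edge leaving $\varphi$ holds, and the claim follows.

Give weight $(d+1)/n$ to the edges of the first kind, and weight $|z\theta^{-1}|/n$ to those of the second kind.
The weights of the edges leaving a node sum to at most $(k^2(d+1)+kd)/n\le3k^2d/n$.
Consider a path that eliminates $\omega_{p_1},\ldots,\omega_{p_d}$ in this order.
Its $i$-th condition involves $p_i$ and at most one other state, which is not among $p_1,\ldots,p_i$.
Choose a uniformly random $t\in\cT(Q)$ by first choosing the images of the other states, and then those of $p_d,\ldots,p_1$.
This shows that all conditions on the path hold with probability at most the product of its weights.
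Summing over the paths gives $|S|/n^n\le(3k^2d/n)^d$.

Finally, let $X$ consist of the states that are not free in $\theta$ and the states $p,q$ that occur in the conditions.
Each node has at most $k^2+kd$ children, so $|X|$ is bounded.
A condition on $p$ implies $pt\in X$ or $pt=qt$.
Thus, if $t$ satisfies the conditions on the above path, every element of $Xt\setminus X$ is an image of a state of $X\setminus\{p_1,\ldots,p_d\}$.
This is~\eqref{eq:junta}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cC$ be an inverse-closed class.
Either $\sC(n)=n^{n-\omega(1)}$, or there is an integer $d\ge0$ such that $\sC(n)=\Theta(n^{n-d})$.
In the second case, the transition semigroup of every sufficiently large extremal DFA satisfies~\eqref{eq:junta} for a set $X$ of bounded size.
\end{theorem}
\begin{proof}
Fix positive integers $k$ and $D$.
Let $S$ be a subsemigroup of $\cT(Q)$ with $|S|\ge n^{n-D}$, where $n$ is large.
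Lemma~\ref{lem:cube}, with $\alpha_0$ empty and $s=D\log_2n$, gives a cube in $S^{(k)}$ of defect $O(\log n)$ over a set $M$ with $|M|\ge n/2$.
Let $d'$ be the least defect of a cube over $M$ in $S^{(k)}$.
Lemma~\ref{lem:count} gives $n^{-D}\le(O(\log n)/n)^{d'}$.
Hence
\begin{equation}\label{eq:boot}
d'\le D\qquad\text{and}\qquad|S|=O(n^{n-d'}).
\end{equation}

Assume that $\cC$ is large, since otherwise the first alternative holds.
Call an integer $d$ \emph{attained} if for every $k$ there is a minimal DFA in $\cC$ whose transition semigroup has, in its $k$-closure, a cube of defect at most $d$ and width at least $k$.
By~\eqref{eq:boot}, some integer is attained.
Let $d$ be the least one.

\textit{Lower bound}:
Let $n\ge2d+7$ and $k=2(d+2)(n+3)$, and take a DFA $\cD$ as in the definition.
Proposition~\ref{pro:extract}, applied to $\cD^{(k)}$, gives a scheme of defect $d$ such that the letters of $\cE_2,\ldots,\cE_n$ are realized in $S^{(k)}$, where $S$ is the transition semigroup of $\cD$.
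These DFAs have at most $n+2d+5\le k$ states, so their letters are realized in $S$ itself.
By Lemma~\ref{lem:closure}(1), they are in $\cC$.
Proposition~\ref{pro:size} with $m=n-w$ yields
\[
\sC(n)\ge(n-2d-5)^{n-d}=\Omega(n^{n-d}).
\]

\textit{Upper bound}:
As $d-1$ is not attained, we can fix $k$ for which no minimal DFA in $\cC$ has a cube of defect less than $d$ and width at least $k$ in the $k$-closure of its transition semigroup.
Let $S$ be the transition semigroup of a large extremal DFA.
By the lower bound, \eqref{eq:boot} applies with $D=d+1$ and gives $d'\le d$.
By the choice of $k$, we have $d'\ge d$.
So $d'=d$, and both remaining claims follow from Lemma~\ref{lem:count}.
\end{proof}

We call $d$ the \emph{exponent} of a large class.

\section{Maximal semigroups of pattern classes}

For pattern classes, both alternatives of Theorem~\ref{thm:main} can be strengthened.

\begin{theorem}\label{thm:gap}
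For every $k$ there is $\lambda>0$ such that every pattern class $\cC$ of degree $k$ either is large or satisfies $\sC(n)<2^{-\lambda n}n^n$ for all $n\ge1/\lambda$.
If $\cC$ is large, its exponent is the least $d$ such that $\cE_{k^2}$ is in $\cC$ for some scheme of defect $d$.
\end{theorem}
\begin{proof}
Let $\lambda=\min\{1/(2C),\,1/(16(k^2+3))\}$, with $C$ from Lemma~\ref{lem:cube}.
Suppose that a minimal DFA $\cD$ in $\cC$ has $n\ge1/\lambda$ states and at least $2^{-\lambda n}n^n$ transformations.
By Lemma~\ref{lem:cube}, the transition semigroup of $\cD^{(k)}$ contains a cube of some defect $d'\le2\lambda n$ and of width at least $n/2\ge2(d'+2)(k^2+3)$.
By Lemma~\ref{lem:closure} and Proposition~\ref{pro:extract}, there is a scheme with $\cE_{k^2}$ in $\cC$.

Whenever a scheme of defect $d'$ has $\cE_{k^2}$ in $\cC$, Propositions~\ref{pro:size} and~\ref{pro:blowup} give $\sC(m)=\Omega(m^{m-d'})$.
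So $\cC$ is large, with exponent at most $d'$.
Conversely, the lower bound in the proof of Theorem~\ref{thm:main} provides such a scheme whose defect is the exponent.
\end{proof}

There are finitely many schemes of each defect.
Hence the exponent of a large pattern class is computable whenever membership in the class is decidable, in particular when there are finitely many forbidden patterns.

\begin{remark}
The exponential gap fails for general inverse-closed classes.
For a prime $p$, take the states $q_0$ and $\bot$, a cycle $Z$ of $p$ states, and a set $M$ of $2^p$ states, with one final state in each of $Z$ and $M$.
One letter maps $q_0$ into $M$, maps $M$ into $Z$, rotates $Z$ by one step, and fixes $\bot$.
The other letters map $q_0$ and $\bot$ to $\bot$, fix $Z$ pointwise, and induce all transformations of $M$.
These DFAs are minimal.
So the class $\cC$ of all inverse images of their languages under non-erasing morphisms has $\sC(n)\ge n^{n-O(\log n)}$ for $n=2^p+p+2$.

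Now consider such an inverse image with $n$ quotients; then $n\le2^{p+1}$.
If $Z$ is reachable and some letter rotates it non-trivially, then its $p$ states are reachable and pairwise inequivalent, and there are at most $p\,n^{n-p}$ transformations.
Otherwise $M$ is unreachable, and each transformation is determined by the image of $q_0$.
Thus $\sC(n)\le n^{n-\Omega(\log n)}$, and $\cC$ is not large.
\end{remark}

\begin{theorem}\label{thm:structure}
For every large pattern class there is a constant $b$ with the following property.
If $S$ is the transition semigroup of a sufficiently large extremal DFA, then there are a set $M$ of at least $n-b$ states and a map $\beta\colon Q\setminus M\to Q$ such that $S$ contains every extension of $\beta$ that maps $M$ into $M$.
\end{theorem}
\begin{proof}
Let $k$ be the degree and $d$ the exponent.
By Lemma~\ref{lem:closure}(2) and extremality, $S=S^{(k)}$.
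Take $X$ from Theorem~\ref{thm:main}.
By~\eqref{eq:junta}, the elements of $S$ have $O(n^{|X|-d})$ different restrictions to $X$.
Since $|S|=\Omega(n^{n-d})$, one of these restrictions has density $\Omega(1)$.
Lemma~\ref{lem:cube} with $s=O(1)$ gives a cube $[\theta,M_0]\subseteq S$ of bounded defect and width $n-O(1)$.
Let $M$ be the set of free states in $M_0$, and let $\beta$ be the restriction of any element of the cube to $Q\setminus M$.
\end{proof}

To prove that $\sC(n)/n^{n-d}$ converges, we restrict a very large DFA to a random set of states.
Fix a non-empty finite set $X$ and an integer $0\le d\le|X|$.
For $Q\supseteq X$, let
\[
J(Q)=\{t\in\cT(Q)\mid|Xt\setminus X|=|X|-d\}.
\]
Then $|J(Q)|\sim\kappa\,n^{n-d}$ for a constant $\kappa>0$, and only $O(n^{n-d-1})$ transformations have a smaller value of $|Xt\setminus X|$.

\begin{lemma}\label{lem:sample}
Fix $k$, $X$, $d$, and $\delta>0$.
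Let $m$ be sufficiently large, and let $n=|Q|$ be sufficiently large in terms of $m$.
If $S\subseteq\cT(Q)$ and $|S\cap J(Q)|=\rho|J(Q)|$, then there is a set $Q'$ of $m$ states, with $X\subseteq Q'\subseteq Q$, such that at least $(\rho-4\delta)|J(Q')|$ transformations of $Q'$ are $k$-realized in $S$.
\end{lemma}
\begin{proof}
Let $t$ be a uniformly random element of $J(Q)$.

\textbf{Step 1}: cores.
Call a cycle \emph{short} if its length is at most $k$; fixed points count as cycles.
Let $B$ consist of the states on short cycles of $t$ and the states $xt^i$ with $x\in X$ and $0\le i\le k$.
The \emph{core} of $t$ is its restriction to the states from which $B$ is reached in at most $k$ steps.
The \emph{shape} of a core is its class under renaming of the states outside $X$.
We show that the distribution of the shape converges in total variation as $n\to\infty$.

A vertex of the core outside its domain lies in $(Xt\setminus X)t^k$.
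So a core with $a$ edges has at most $a-d$ vertices outside $X$.
The probability that $t$ extends a given core with $a$ edges is asymptotic to $n^{d-a}/\kappa$.
Hence:
\begin{enumerate}
\item[(a)] For each shape, the expected number of possible cores of this shape that $t$ extends tends to a finite limit.
\end{enumerate}

Let $\beta$ be a possible core, and let $I$ be the set of its states from which $B$ is reached in fewer than $k$ steps.
An extension of $\beta$ has the core $\beta$ exactly when it maps no further state into $I$ and has no further short cycle.
For a random extension, the probability of the first event tends to $e^{-|I|}$.
Given this event, the further short cycles through the domain of $\beta$ have expected number $O(1/n)$.
The $j$-th factorial moment of the number of the other ones tends to $H^j$, where $H=\sum_{i=1}^k1/i$.
By the method of moments, the probability that there are none tends to $e^{-H}$.
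Together with~(a), this shows that the probability of each shape converges.

Now condition on the restriction of $t$ to $X$.
That a state is in the domain of the core is witnessed by at most $2k$ further edges.
They form a path into a short cycle together with this cycle, or a path that meets a path starting in $X$ together with the latter.
Such a witness has $O(1)$ possible forms, and it has no more vertices outside $X\cup Xt$ than edges starting outside $X$.
So the expected size of the core is $O(1)$, and the convergence holds in total variation.

Fix $A$ such that the core has more than $A$ edges with probability at most $\delta$.
Let $m$ be so large that the distributions of the shape on any two sets of at least $m$ states are within distance $\delta$.
Put $\eta=\delta2^{-m}$.

\textbf{Step 2}: good cores.
A \emph{forest} is a partial map without cycles and with at most $k$ edges, possibly none, on abstract vertices.
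Given a partial map $\gamma$ on $Q$, a \emph{placement} of a forest embeds its vertices injectively among the states that are neither in $X$ nor vertices of $\gamma$.
Call $\gamma$ \emph{safe} if, for every forest, its union with $\gamma$ is realized in $S$ for all but a proportion at most $\eta$ of the placements.
A core is \emph{good} if all its restrictions are safe.

Let $\beta$ be a core with at most $A$ edges that has an unsafe restriction $\gamma$.
We claim that a random extension of $\beta$ is in $S$ with probability $O(1/n)$.
This is clear if the empty forest shows that $\gamma$ is unsafe.
Otherwise, let the forest have $j$ vertices and $i\ge1$ components, hence $j-i$ edges.
At least $\eta n^j/2$ placements avoid the vertices of $\beta$ and have an unrealized union with $\gamma$.
The number $Y$ of these that the random extension contains has mean at least $\eta n^i/2$.
Disjoint placements give independent events.
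The union of two overlapping placements has at most $2i-1$ components, so its number of vertices exceeds its number of edges by at most $2i-1$.
Thus the variance of $Y$ is $O(n^{2i-1})$.
By Chebyshev's inequality, $Y=0$ has probability $O(1/n)$.
Since $Y>0$ excludes membership in $S$, the claim follows.

By~(a), the probability that $t\in S$ and its core is not good is at most $\delta+O(1/n)$.
So, for large $n$, the core of $t$ is good with probability at least $\rho-2\delta$.

\textbf{Step 3}: sampling.
Take a uniformly random $t_0\in J(Q_0)$, where $Q_0\supseteq X$ is a fixed set of $m$ states.
Embed $Q_0$ in $Q$ by a uniformly random injection that fixes $X$.
This gives a set $Q'$ and a transformation $t'\in J(Q')$.
Given its shape, the core of $t'$ is uniformly distributed in $Q$, and the same holds for the core of $t$.
Hence the core of $t'$ is good with probability at least $\rho-3\delta$.

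Fix $t_0$ and a restriction of it to at most $k$ states.
Let $\gamma$ be the image in $Q$ of those components of the restriction that meet $X$ or contain a cycle.
Then $\gamma$ is a restriction of the core of $t'$.
The other components form a forest, whose placement is uniform once the vertices of $\gamma$ have been chosen.
So the probability that $\gamma$ is safe, while the image of the whole restriction is not realized, is at most $\eta$.
There are at most $2^m$ restrictions.
Therefore $t'$ is $k$-realized with probability at least $\rho-4\delta$, and some choice of $Q'$ is as required.
\end{proof}

\begin{theorem}\label{thm:limit}
If $\cC$ is a large pattern class with exponent $d$, then $\sC(n)\sim c\,n^{n-d}$ for a constant $c>0$.
\end{theorem}
\begin{proof}
Let $k$ be the degree and $c=\limsup\sC(n)/n^{n-d}$; by Theorem~\ref{thm:main}, $0<c<\infty$.
Take a sequence of extremal DFAs whose semigroups satisfy $|S|/n^{n-d}\to c$.
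For each of them, take $M$ and $\beta$ from Theorem~\ref{thm:structure}.
They define a cube of bounded defect.
The proof of Proposition~\ref{pro:extract} gives $p_1,p_2\in M$, $u,v\in S$, and a set $W$ of bounded size that contains $q_0,p_1,p_2$ and the images of $\beta$, $u$, and $v$.

Add $W$ and $Q\setminus M$ to the set $X$ from Theorem~\ref{thm:main}.
This preserves~\eqref{eq:junta}, as each added state contributes at most one element to $Xt\setminus X$.
After passing to a subsequence and renaming, $X$ is the same in all the DFAs, and $|S\cap J(Q)|/|J(Q)|\to c/\kappa$.

Fix $0<\delta<c/2$.
By Lemma~\ref{lem:sample}, for every large $m$ there are a DFA in the sequence and a set $Q'\supseteq X$ of $m$ states such that the $k$-realized transformations of $Q'$ form a semigroup $S'$ with
\[
|S'|\ge(c-\delta)\,m^{m-d}.
\]
The DFA $\cD'$ with the states $Q'$ and the alphabet $S'$ is in $\cC$ by Lemma~\ref{lem:closure}(2).
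Its letters include the restrictions of $u$, $v$, and the extensions of $\beta$ that map $M$ into $M\cap Q'$.
Thus, as in Proposition~\ref{pro:size}, the states of $Q'\setminus X$ are reachable and pairwise inequivalent.
It remains to prove that $\cD'$ is minimal for large $m$, since then $\sC(m)\ge(c-\delta)m^{m-d}$.

Let $\cD'$ have $m_1=m-j$ reachable states, where $j\le|X|$.
The restriction $S_1$ of $S'$ to these states satisfies
\begin{equation}\label{eq:reach}
|S_1|\ge|S'|/m^j\ge(c-\delta)(e^j-o(1))\,m_1^{m_1-d}.
\end{equation}

Suppose that two reachable states are equivalent.
At most $2|X|$ reachable states lie in equivalence classes with more than one element.
Let $\ell$ be the largest integer with $(2|X|)^\ell\le\sqrt m$.
The number of transformations that map at least $\ell$ states into these classes is at most $m_1^{m_1}(2|X|)^\ell/\ell!$.
This is $o(|S_1|)$, since $\ell!$ grows faster than every power of $m$.
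At most $\sqrt m$ of the other elements of $S_1$ induce the same transformation of the minimal DFA.
So this DFA has fewer than $m_1$ states and $\Omega(m_1^{m_1-d-1/2})$ transformations, which contradicts Theorem~\ref{thm:main}.

Hence the reachable part is minimal and $\sC(m_1)\ge|S_1|$.
If $j\ge1$, then~\eqref{eq:reach} contradicts the definition of $c$, because $(c-\delta)e>c$.
So $j=0$, and $\cD'$ is minimal.
\end{proof}

\section{Exact values and uniqueness}

\subsection{Codes}

A language $L\subseteq\Sigma^+$ is a \emph{code} if no word has two different factorizations into words of $L$.
We adapt the colliding pairs of~\cite{BrSz18,SzWi19} to this class.
Lemma~\ref{lem:cube} shows that there are few such pairs, which leaves three short cases to exclude.

\begin{theorem}\label{thm:codes}
For all sufficiently large $n$, the syntactic complexity of the class of regular codes is $2n^{n-2}-n^{n-3}$.
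Up to renaming the states, the only transition semigroup of this size is
\[
\mathbf{W}(n)=\{t\in\cT(Q)\mid\bot t=\bot,\text{ and }q_0t=\bot\text{ or }ft=\bot\},
\]
where $q_0$, $f$, and $\bot$ are three distinct states.
\end{theorem}
\begin{proof}
The set $\mathbf{W}(n)$ is a semigroup of the stated size.
The DFA with this alphabet and $F=\{f\}$ is minimal: one letter reaches any given state, and for each $q\ne\bot$ some letter maps only $q$ to $f$.
Suppose that its language $L$ is not a code.
After cancelling common first factors, two different factorizations begin with $x\in L$ and $xy\in L$, where $y$ is non-empty.
The first letter $a$ of $y$ also begins a word of $L$.
So $fa\ne\bot$ and $q_0a\ne\bot$, which is a contradiction.

Conversely, let $S$ be the transition semigroup of the minimal DFA of a code $L$, with $|S|\ge|\mathbf{W}(n)|$.
For every regular code, some word is not a factor of any of its words~\cite[Section~2.5]{BPR09}.
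So there is an empty state $\bot$.
Fix a final state $f$; it differs from $q_0$.

Call a pair $\{p,q\}$ of non-empty states \emph{colliding} if some word has two different factorizations
\[
w_1\cdots w_i\,x=w_1'\cdots w_j'\,x',
\]
where $i,j\ge0$, all $w_l$ and $w_l'$ are in $L$, the words $x,x'$ are non-empty, $q_0x=p$, and $q_0x'=q$.
Then $p\ne q$, as otherwise appending a word accepted from $p$ would give two factorizations over $L$.
Also $\{q_0,f\}$ is not colliding, as otherwise appending a word of $L$ would do the same.
Let $R$ be the graph of the colliding pairs, and let $R^+$ be $R$ with the edge $\{q_0,f\}$ added.
The definition gives the following property, where for the added edge we use the factorizations $w\cdot y$ and $wy$ with $q_0w=f$:
\begin{enumerate}
\item[(a)] Every $t\in S$ maps each edge of $R^+$ to an edge of $R$, or maps one of its ends to $\bot$.
\end{enumerate}

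If $R$ has no edges, then~(a) gives $S\subseteq\mathbf{W}(n)$, and we are done.
So assume that $R$ has an edge.
By Lemma~\ref{lem:cube}, $S^{(2)}$ contains a cube of defect $O(\log n)$ and width at least $2$.
Any two of its free states are mapped to a common non-empty state by an element of $S$, so they do not collide.
Hence $R$ has $O(n\log n)$ edges.

Let $P$ be the probability that a random transformation fixing $\bot$ satisfies~(a).
We have $P\ge|S|/n^{n-1}\ge2/n-1/n^2$.
The following cases cover all possibilities for $R^+$, and each contradicts this inequality.

\textbf{Case 1}: $R^+$ has two disjoint edges.
Each of them satisfies~(a) with probability $O(\log n/n)$, independently.
So $P=O(\log^2n/n^2)$.

\textbf{Case 2}: the edges of $R^+$ form a triangle.
At least two of its vertices must be mapped into the triangle or to $\bot$.
So $P=O(1/n^2)$.

\textbf{Case 3}: the edges of $R^+$ form a star with center $z$ and $s$ leaves, where $2\le s\le n-2$.
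The graph $R$ has $s-1$ of these edges.
If $zt=z$, then each leaf has $s$ possible images.
If $zt\notin\{z,\bot\}$, then each leaf must be mapped to $z$ or $\bot$.
As $s\log(s/n)$ is convex in $s$, we have $(s/n)^s\le1/4$.
So
\[
P\le\frac1n+\frac1n\Bigl(\frac sn\Bigr)^s+\Bigl(\frac2n\Bigr)^s\le\frac5{4n}+\frac4{n^2}.\qedhere
\]
\end{proof}

\subsection{Classes that encode Tur\'an problems}

Let $\cF$ be a family of $r$-uniform hypergraphs, each with at least one edge, where $r\ge2$.
The \emph{Tur\'an number} $\mathrm{ex}(m,\cF)$ is the largest number of edges in an $r$-uniform hypergraph on $m$ vertices that has no subgraph from $\cF$.
The \emph{Tur\'an density} is $\pi(\cF)=\lim\mathrm{ex}(m,\cF)/\binom mr$.

\begin{theorem}\label{thm:turan}
There is an inverse-closed class $\cC$ of prefix-free languages such that, for $n\ge4$,
\[
\sC(n)=(n-1)^{n-3}+\sum_{j=0}^{r-1}\binom{n-3}{j}(n-2)^{n-3-j}+\mathrm{ex}(n-3,\cF)\,(n-2)^{n-3-r}+n-3.
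\]
If $\cF$ is finite, then $\cC$ is defined by finitely many patterns.
\end{theorem}
\begin{proof}
Call a non-empty proper prefix of a word of $L$ a \emph{head}.
Let $\cC$ consist of the regular prefix-free languages $L\subseteq\Sigma^+$ that satisfy the following conditions.
\begin{enumerate}
\item No head occurs in a word of $L$ after a non-empty prefix.
\item There are no $w\in L$ and $r+1$ heads $x_i$ with distinct quotients such that all $x_iw$ are in $L$.
\item For $H\in\cF$, there are no heads $x_a$ with distinct quotients, indexed by the vertices of $H$, and words $w_E\in L$, indexed by its edges, such that $x_aw_E\in L$ whenever $a\in E$.
\end{enumerate}
Two heads $x,x'$ have distinct quotients exactly when, for some non-empty $y$, just one of $xy$ and $x'y$ is in $L$.
So (1), (2), and each instance of (3) forbid finitely many patterns.

Consider the minimal DFA of a language in $\cC$ with $n\ge4$ states.
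It has an empty state $\bot$ and a single final state $f$, and every transformation maps both to $\bot$.
Call the $n-3$ states other than $q_0,f,\bot$ \emph{middle}.
By~(1), a head maps to $\bot$ every state that is reached by a non-empty word.
In particular, no non-empty word maps $q_0$ to itself, and so $q_0$ is not the image of any state.
Each transformation $t$ therefore has one of three types.
\begin{enumerate}
\item[\textbf{Type 1:}] $q_0t=\bot$. There are at most $(n-1)^{n-3}$ of these.
\item[\textbf{Type 2:}] $q_0t=f$. Let $B(t)$ be the set of the middle states that $t$ maps to $f$. By~(2), $|B(t)|\le r$. By~(3), the sets $B(t)$ of size $r$ form a hypergraph with no subgraph from $\cF$. Each set $B$ belongs to at most $(n-2)^{n-3-|B|}$ transformations.
\item[\textbf{Type 3:}] $q_0t$ is middle, and all other states are mapped to $\bot$. There are at most $n-3$ of these.
\end{enumerate}
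This proves the upper bound.

For the lower bound, fix an extremal hypergraph on the middle states.
Take as letters all transformations of Types~1 and~3, and those of Type~2 for which $B(t)$ is an edge or has fewer than $r$ elements.
A product of two letters either has Type~1 or maps all states except $q_0$ to $\bot$, so it is again a letter.
The resulting DFA is minimal and satisfies (1)--(3).
\end{proof}

This class has exponent $3$, and
\[
\lim_{n\to\infty}\frac{\sC(n)}{n^{n-3}}=\frac1e+\frac1{e^2}\biggl(\sum_{j=0}^{r-1}\frac1{j!}+\frac{\pi(\cF)}{r!}\biggr).
\]
When $\cF$ consists of the complete $3$-uniform hypergraph on four vertices, finding this constant is Tur\'an's problem from 1941.
Pikhurko~\cite{Pik14} proved that, for each $r\ge3$, the Tur\'an densities of arbitrary families take continuum many values.
Hence so do the leading constants of inverse-closed classes.

\section{Conclusions}

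We have determined the possible orders of growth of syntactic complexity within a polynomial factor of $n^n$, for all classes closed under inverse non-erasing morphisms.
For pattern classes we have also proved an exponential gap below this range, the existence of a leading constant, and the presence of an almost full transformation monoid in every largest semigroup.
The arguments do not need a conjectured witness, and they reduce the exponent to a finite search.

The method is asymptotic.
It does not replace the injective constructions of~\cite{BSY18,BrSz18,SzWi19} for small $n$, and we do not know the least $n$ from which Theorem~\ref{thm:codes} holds.
It also does not determine the growth of classes below the gap, such as star-free languages.
We leave open whether the limit in Theorem~\ref{thm:limit} exists for every large inverse-closed class, and whether one can decide if a finite set of patterns defines a large class.

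\begin{thebibliography}{99}

\bibitem{BBW00}
J.~Balogh, B.~Bollob\'as, and D.~Weinreich.
The speed of hereditary properties of graphs.
\emph{J. Combin. Theory Ser. B} 79 (2000), 131--156.

\bibitem{BPR09}
J.~Berstel, D.~Perrin, and C.~Reutenauer.
\emph{Codes and Automata}.
Cambridge University Press, 2009.

\bibitem{Brz18}
J.~Brzozowski.
Towards a theory of complexity of regular languages.
\emph{J. Autom. Lang. Comb.} 23 (2018), 67--101. arXiv:1702.05024.

\bibitem{BrLi14}
J.~Brzozowski and B.~Li.
Syntactic complexity of $\mathcal{R}$- and $\mathcal{J}$-trivial regular languages.
\emph{Internat. J. Found. Comput. Sci.} 25 (2014), 807--821.

\bibitem{BLY12}
J.~Brzozowski, B.~Li, and Y.~Ye.
Syntactic complexity of prefix-, suffix-, bifix-, and factor-free regular languages.
\emph{Theoret. Comput. Sci.} 449 (2012), 37--53. arXiv:1103.2986.

\bibitem{BrSz18}
J.~Brzozowski and M.~Szyku{\l}a.
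Syntactic complexity of suffix-free languages.
\emph{Inform. and Comput.} 259 (2018), 174--190. arXiv:1412.2281.

\bibitem{BSY18}
J.~Brzozowski, M.~Szyku{\l}a, and Y.~Ye.
Syntactic complexity of regular ideals.
\emph{Theory Comput. Syst.} 62 (2018), 1175--1202.

\bibitem{DiMo96}
J.~D. Dixon and B.~Mortimer.
\emph{Permutation Groups}.
Springer, 1996.

\bibitem{GrRo71}
R.~L. Graham and B.~L. Rothschild.
Ramsey's theorem for $n$-parameter sets.
\emph{Trans. Amer. Math. Soc.} 159 (1971), 257--292.

\bibitem{KNS64}
G.~Katona, T.~Nemetz, and M.~Simonovits.
On a problem of Tur\'an in the theory of graphs.
\emph{Mat. Lapok} 15 (1964), 228--238.

\bibitem{KuZa24}
A.~Kupavskii and D.~Zakharov.
Spread approximations for forbidden intersections problems.
\emph{Adv. Math.} 445 (2024), 109653. arXiv:2203.13379.

\bibitem{Lyn85}
J.~F. Lynch.
Probabilities of first-order sentences about unary functions.
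\emph{Trans. Amer. Math. Soc.} 287 (1985), 543--568.

\bibitem{Pik14}
O.~Pikhurko.
On possible Tur\'an densities.
\emph{Israel J. Math.} 201 (2014), 415--454. arXiv:1204.4423.

\bibitem{SzWi19}
M.~Szyku{\l}a and J.~Wittnebel.
Syntactic complexity of bifix-free regular languages.
\emph{Theoret. Comput. Sci.} 787 (2019), 45--76. arXiv:1604.06936.

\bibitem{Wie69}
H.~Wielandt.
\emph{Permutation Groups through Invariant Relations and Invariant Functions}.
Lecture notes, Ohio State University, 1969.

\end{thebibliography}

\end{document}
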